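\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\urho}{\hat{\bm\rho}}
\newcommand{\umu}{\hat{\bm\mu}}
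\newcommand{\unu}{\hat{\bm\nu}}
\newcommand{\uz}{\hat{\bm z}}
\newcommand{\psiell}{\psi^{(\ell)}}

\begin{document}

\begin{frontmatter}

\title{Exact convergence rates of Trotter decompositions for rotations and other Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the convergence rate of product formulas on an arbitrary state, for Hamiltonians that are generators of a unitary representation of a finite-dimensional Lie group. The Trotter error is bounded from above and from below by one explicit function of a weighted sum of squares of commutators. Its order of convergence is the same at all times, with finitely many exceptions in each bounded interval. For the orbital angular momenta $L_x$ and $L_y$ the relevant operator is a sub-Laplacian on the sphere, rather than the total angular momentum. This gives the complete set of states with error $\Theta(n^{-s})$, the maximal domain of the $n^{-1}$ law, and the list of all possible rates.
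\end{abstract}

\end{frontmatter}

\section*{Introduction}

Few Schr\"odinger equations can be integrated in closed form. When the Hamiltonian is a sum of terms whose evolutions are separately known, one can run these evolutions in turn for a short time $t/n$ and repeat the cycle $n$ times. This is the Trotter product formula~\cite{Trotter}. Together with its higher-order variants, it is a basic tool of numerical analysis and of quantum simulation~\cite{Lloyd,Childs}.

For bounded operators the error is controlled by norms of commutators~\cite{Childs}, and for matrices lower bounds of order $n^{-1}$ are also known~\cite{Hahn}. For unbounded operators the formula need not converge in norm, and the rate depends on the input state. State-dependent upper bounds were obtained in~\cite{Burgarth,Becker}. For unitary representations of Lie groups, van Luijk, Galke, Hahn and Burgarth~\cite{vanLuijk} bounded the distance between two evolved states in terms of the expectation of the Nelson Laplacian. These results give sufficient conditions for a given rate.

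Lower bounds in infinite dimensions are scarcer. Galkin and Remizov~\cite{Galkin} constructed Chernoff approximations that converge arbitrarily slowly. For the Trotter formula itself, Facchi, Perrini and Viesti~\cite{FPV} studied the orbital angular momenta $L_x$ and $L_y$. They found the $n^{-1}$ asymptotics of the error on the domain of $\abs{\bm L}$. They also exhibited two families of states, annihilated by $L_z$ and by $L_+$, with error $\Theta(n^{-\gamma/2})$ for $0<\gamma<2$. They left two problems open: to describe all the states with a fractional rate, and to find the best lower bound for states of fractional Sobolev regularity.

In this work we solve both problems, as a special case of a two-sided estimate that holds for every state, every product formula and every unitary representation of a finite-dimensional Lie group. For $L_x$ and $L_y$ the error $\xi_n(t;\psi)$ obeys, up to constants independent of $n$ and $\psi$,
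\begin{equation}
 \sup_{|t|\le T}\xi_n^2(t;\psi)\asymp\sum_{\ell,m}\min\Bigl\{1,\frac{\ell(\ell+1)-m^2}{n^2}\Bigr\}\abs{\psi_{\ell,m}}^2 ,
 \label{eq:intro}
\end{equation}
where $\psi_{\ell,m}$ are the coefficients of $\psi$ in the spherical harmonics quantized along the axis of $L_x+L_y$. Because of the term $-m^2$, Sobolev regularity does not determine the rate. A state with Sobolev index $s<1$ can converge with any order between $s$ and $\min\{1,2s\}$. In the general case the rate is fixed by a weight attached to each commutator. For the first-order formula for $X+Y$, this weight is the number of times that $X$ occurs when the commutator is written in terms of $X$ and $X+Y$. To our knowledge, no such characterization was available even for the harmonic oscillator.

As in~\cite{FPV}, we start by writing the error as the displacement of the state under a single group element. The other tools come from subelliptic analysis and approximation theory. They are weighted bases and their nilpotent contractions~\cite{NSW,tER}, submersions built from products of curves~\cite{CNSW}, and the comparison of moduli of continuity with one another and with $K$-functionals~\cite{Hormander,BB,Pesenson}. We prove the versions that we need.

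The paper proceeds as follows. Section~\ref{sec:1} fixes the notation and states two elementary lemmas. In section~\ref{sec:2} we introduce the weights and reduce the error to a curve in a nilpotent group. Section~\ref{sec:3} contains the main results: the two-sided estimate (Theorem~\ref{thm:main}) and its counterpart at fixed times (Theorem~\ref{thm:fixed}). In section~\ref{sec:4} we apply them to $L_x$ and $L_y$, and in section~\ref{sec:5} to the Strang formula and to the harmonic oscillator.

\section{Notation and preliminaries}
\label{sec:1}

Let $G$ be a finite-dimensional real Lie group with Lie algebra $\fg$, and let $U$ be a strongly continuous unitary representation of $G$ on a Hilbert space $\mathcal H$. For $X\in\fg$, the self-adjoint operator $\hat X$ is defined by $U(\rme^{sX})=\rme^{-\rmi s\hat X}$. A \emph{product formula} is a curve
\begin{equation}
 S(\tau)=\rme^{\tau X_J}\cdots\rme^{\tau X_1},\qquad H=X_1+\dots+X_J,
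\end{equation}
with arbitrary $X_1,\dots,X_J\in\fg$. This includes the Lie--Trotter, Strang and Suzuki formulas with any number of terms. For small $\tau$ the Baker--Campbell--Hausdorff (BCH) formula gives a convergent expansion
\begin{equation}
 S(\tau)=\rme^{\tau H(\tau)},\qquad H(\tau)=H+\sum_{j\ge1}\tau^jH_j .
 \label{eq:BCH}
\end{equation}
The Trotter error on $\psi\in\mathcal H$, and its maximum up to a fixed time $T>0$, are
\begin{equation}
 \xi_n(t;\psi)=\norm{\bigl[U(S(t/n))^n-\rme^{-\rmi t\hat H}\bigr]\psi},\qquad
 \Xi_n(\psi)=\sup_{|t|\le T}\xi_n(t;\psi).
\end{equation}
The \emph{order of convergence} at time $t$ is
\begin{equation}
 \sigma(t;\psi)=\sup\{s\ge0:\ \xi_n(t;\psi)=O(n^{-s})\}.
\end{equation}

The symbols $O$ and $\Theta$ denote upper and two-sided bounds that hold for all sufficiently large values of the argument, with constants that may depend on $\psi$. We write $a_n\asymp b_n$ for the stronger statement that $c\,b_n\le a_n\le C\,b_n$ for all $n\ge n_0$, with $c,C>0$ and $n_0$ independent of $U$ and $\psi$. The value of a constant may change from line to line.

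For a fixed $\psi$ we set $\Lambda(g)=\norm{U(g)\psi-\psi}$. This function on $G$ is continuous, vanishes at the identity, and satisfies
\begin{equation}
 \Lambda(g^{-1})=\Lambda(g),\qquad \Lambda(gh)\le\Lambda(g)+\Lambda(h).
 \label{eq:length}
\end{equation}

Regularity with respect to a self-adjoint operator $A$ will be measured by the spectral tail and by the index
\begin{equation}
 P_A(R)=\norm{\mathbf 1_{(R,\infty)}(|A|)\psi}^2,\qquad
 \kappa(A;\psi)=\sup\{\alpha\in[0,1]:\psi\in D(|A|^\alpha)\},
\end{equation}
with the convention that $\kappa(A;\psi)=\infty$ if $\psi\in\ker A$.

\begin{lemma}
\label{lem:spectral}
Let $m(R)=\norm{\min\{1,|A|/R\}\psi}$.
\begin{enumerate}
\item[(a)] For $0<\alpha<1$, one has $m(R)=O(R^{-\alpha})$ if and only if $P_A(R)=O(R^{-2\alpha})$. The same holds with $\Theta$ in place of $O$.
\item[(b)] As $R\to\infty$, $Rm(R)$ increases to $\norm{A\psi}$, which is $\infty$ if $\psi\notin D(A)$.
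\item[(c)] $\sup\{\alpha\ge0: m(R)=O(R^{-\alpha})\}=\kappa(A;\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the spectral theorem,
\begin{equation}
 m^2(R)=R^{-2}\int_0^R2uP_A(u)\,\rmd u\ \ge\ P_A(R).
\end{equation}
This gives (b), the $O$ statement in (a), and the implication from $P_A$ to $m$ in the $\Theta$ statement. Conversely, suppose that $m^2(R)\ge cR^{-2\alpha}$ for large $R$ and that $P_A(u)\le Cu^{-2\alpha}$. Splitting the integral at $\theta R$, we get
\begin{equation}
 cR^{-2\alpha}\le \frac{C\theta^{2-2\alpha}}{1-\alpha}R^{-2\alpha}+P_A(\theta R),
\end{equation}
and a small $\theta$ gives the lower bound on $P_A$. Finally, $\psi\in D(|A|^\alpha)$ implies $P_A(R)=O(R^{-2\alpha})$, which in turn implies $\psi\in D(|A|^{\alpha'})$ for $\alpha'<\alpha$. Hence (c) follows from (a) and (b).
\end{proof}

A nilpotent Lie algebra is a group under the BCH product $*$, and the inverse of $x$ is $-x$. We shall use two classical facts about this group, see~\cite{CNSW} and~\cite[Ch.~II]{Raghunathan}.

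\begin{lemma}
\label{lem:nil}
Let $\fn$ be a finite-dimensional real nilpotent Lie algebra.
\begin{enumerate}
\item[(a)] Let $c_1,\dots,c_r:\R\to\fn$ be real analytic curves whose velocities span $\fn$ modulo $[\fn,\fn]$. There are indices $k_1,\dots,k_p$ such that the map $(t_1,\dots,t_p)\mapsto c_{k_1}(t_1)*\dots*c_{k_p}(t_p)$ has a surjective differential at almost every point of $\R^p$.
\item[(b)] If a subgroup $\Gamma$ spans $\fn$ modulo $[\fn,\fn]$, then $\fn=\Gamma*\mathcal U$ for some bounded open set $\mathcal U$.
\end{enumerate}
\end{lemma}

\begin{proof}
See \ref{app:A}.
\end{proof}

\section{Trotter error}
\label{sec:2}

The error displaces the state by different powers of $1/n$ in different directions of $\fg$. The following definition keeps track of these powers.

\begin{definition}
Give weight $j$ to each element $\ad_H^kH_j$, with $k\ge0$ and $j\ge1$. Give to an iterated commutator of such elements the sum of the weights of its entries. We denote by $F_w$ the span of the elements and commutators of weight at most $w$, with $F_0=\{0\}$.
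\end{definition}

By construction, $[F_v,F_w]\subseteq F_{v+w}$ and $\ad_HF_w\subseteq F_w$. The union of the spaces $F_w$ is a subalgebra $\ff$ of $\fg$. If $\ff=\{0\}$ the formula is exact for small $t/n$, so we assume that $d=\dim\ff\ge1$. We fix a basis $E_1,\dots,E_d$ of $\ff$ and positive integers $w_1,\dots,w_d$ such that
\begin{equation}
 F_w=\operatorname{span}\{E_i:w_i\le w\}\qquad\text{for every }w .
\end{equation}
The directions of weight $j$ that are not generated by lower weights form the quotient
\begin{equation}
 \fa_j=F_j/F_j',\qquad F_j'=F_{j-1}+\sum_{v=1}^{j-1}[F_v,F_{j-v}].
\end{equation}
It is spanned by the classes of $\ad_H^kH_j$, $k\ge0$. We let $r$ be the number of indices $j$ with $\fa_j\ne\{0\}$, so that $1\le r\le d$. In the examples of sections~\ref{sec:4} and~\ref{sec:5} one has $r=1$.

For the first-order formula the weights can be read off without computing the BCH series.

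\begin{prop}
\label{prop:weights}
Let $S(\tau)=\rme^{\tau Y}\rme^{\tau X}$ and $H=X+Y$. Then $F_w$ is the span of the iterated commutators of $X$ and $H$ with at least two entries, of which at most $w$ are equal to $X$.
\end{prop}

\begin{proof}
Call this span $G_w$. By the Jacobi identity it is spanned by the monomials $\ad_{A_1}\cdots\ad_{A_k}[X,H]$, where $A_i\in\{X,H\}$ and at most $w-1$ of the $A_i$ equal $X$. The coefficient $H_j$ is a combination of commutators of $X$ and $H$ with $j+1$ entries. The part of $\log(\rme^{\tau(H-X)}\rme^{\tau X})$ that is linear in $H$ equals $\tau\int_0^1\rme^{-u\tau\ad_X}H\,\rmd u$. Therefore
\begin{equation}
 H_j\in\frac{(-1)^j}{(j+1)!}\ad_X^jH+G_{j-1},
 \label{eq:Hj}
\end{equation}
and $F_w\subseteq G_w$ follows.

For the converse, assume that $G_v=F_v$ for all $v<w$. By~\eqref{eq:Hj}, $\ad_H^k\ad_X^wH\in F_w$ for all $k$. Take a monomial with exactly $w$ entries $X$. Exchanging two adjacent factors $\ad_X$ and $\ad_H$ changes it by a term $\pm\ad_{A_1}\cdots\ad_{A_{i-1}}[[X,H],b]$, where $b$ is a shorter monomial. By the Leibniz rule, this term lies in $\sum_{v=1}^{w-1}[G_v,G_{w-v}]$, which is contained in $F_w$. Thus, modulo $F_w$, the monomial can be reordered into $\ad_H^k\ad_X^wH$, and so it belongs to $F_w$.
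\end{proof}

We now return to a general formula and express its error through one group element.

\begin{prop}
\label{prop:closed}
For $t$ in a bounded set and $n$ large enough,
\begin{equation}
 \xi_n(t;\psi)=\Lambda\bigl(\rme^{Z(1/n,t)}\bigr),\qquad Z(\eps,t)=\sum_{j\ge1}\eps^jZ_j(t).
\end{equation}
The function $Z$ is real analytic near $\{0\}\times\R$, and
\begin{equation}
 Z_j(t)\in W_j(t)+F_j'\subseteq F_j,\qquad W_j(t)=t^j\int_0^t\rme^{-u\ad_H}H_j\,\rmd u .
 \label{eq:Wj}
\end{equation}
\end{prop}

\begin{proof}
By unitarity and~\eqref{eq:BCH}, $\xi_n(t;\psi)=\Lambda(\rme^{-tH}\rme^{tH(\eps t)})$ with $\eps=1/n$. This group element is analytic in $(\eps,t)$ and equals the identity at $\eps=0$. Hence it has an analytic logarithm $Z(\eps,t)$ near $\{0\}\times\R$.

For fixed $\tau$, the curve $y(u)=\rme^{-uH}\rme^{uH(\tau)}$ solves
\begin{equation}
 \dot y\,y^{-1}=V(u),\qquad V(u)=\sum_{j\ge1}\tau^j\rme^{-u\ad_H}H_j,
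\end{equation}
and $\rme^{-u\ad_H}H_j\in F_j$. For small $\tau$ the Magnus series converges~\cite{Magnus}. It expresses $\log y(t)$ as $\int_0^tV(u)\,\rmd u$ plus multiple integrals of commutators of two or more values of $V$. The coefficient of $\tau^j$ in these commutators lies in $F_j'$. Setting $\tau=\eps t$ gives~\eqref{eq:Wj}.
\end{proof}

The next step is to magnify each direction by the appropriate power of $n$. We identify $\ff$ with $\R^d$ through the basis $E_i$. We denote by $B$ the closed unit ball, and by $\pi_j$ the coordinate projection onto the span of the $E_i$ with $w_i=j$. Define
\begin{equation}
 \delta_\eps=\sum_j\eps^j\pi_j,\qquad \Lambda_\eps(x)=\Lambda(\rme^{\delta_\eps x}),\qquad
 \omega(\eps)=\max_{x\in B}\Lambda_\eps(x).
\end{equation}
For $\eps>0$ the modulus of continuity $\omega(\eps)$ is nondecreasing, and it tends to zero with $\eps$. Since $\rme^{\delta_\eps x}=(\rme^{\delta_\eps x/k})^k$, equation~\eqref{eq:length} gives
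\begin{equation}
 \Lambda_\eps(x)\le k\,\Lambda_\eps(x/k),\qquad k=1,2,\dots
 \label{eq:scale}
\end{equation}

Suppose that $f=\sum_{j\ge1}\eps^jf_j$ is analytic in $\eps$ and in some further variables, with $f_j\in F_j$. Then its $E_i$ component is divisible by $\eps^{w_i}$. Hence $\delta_\eps^{-1}f$ extends analytically to $\eps=0$, where it equals $\sum_j\pi_jf_j$. By the BCH formula and Proposition~\ref{prop:closed}, this applies to
\begin{equation}
 x*_\eps y=\delta_\eps^{-1}\log\bigl(\rme^{\delta_\eps x}\rme^{\delta_\eps y}\bigr),\qquad
 c_k(\eps,t)=\delta_\eps^{-1}Z(\eps/k,t),
\end{equation}
where $k=1,\dots,r$. Both maps are therefore analytic on bounded sets of $x$, $y$ and $t$, for small $|\eps|$, including $\eps=0$. On such sets $*_\eps$ obeys the group axioms, with inverse $-x$, and for $\eps>0$
\begin{equation}
 \Lambda_\eps(x*_\eps y)\le\Lambda_\eps(x)+\Lambda_\eps(y),\qquad
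 \xi_{kn}(t;\psi)=\Lambda_{1/n}\bigl(c_k(1/n,t)\bigr).
 \label{eq:rescaled}
\end{equation}

The limit $*_0$ is the BCH product of the bracket
\begin{equation}
 [x,y]_0=\sum_{v,w}\pi_{v+w}[\pi_vx,\pi_wy].
\end{equation}
This bracket makes $\R^d$ a graded, hence nilpotent, Lie algebra $\fn$. Its derived algebra is $\bigoplus_j\pi_jF_j'$, so that $\fn/[\fn,\fn]=\bigoplus_j\fa_j$. By~\eqref{eq:Wj}, the component of $c_k(0,t)$ in $\fa_j$ is the class of $k^{-j}W_j(t)$.

\begin{definition}
A set of times $\mathcal S\subseteq\R$ is \emph{determining} if, for every $j$, the classes of $W_j(t)$ with $t\in\mathcal S$ span $\fa_j$.
\end{definition}

\begin{lemma}
\label{lem:det}
\begin{enumerate}
\item[(a)] There is an integer $N$, depending only on the formula and on $T$, such that any $N$ distinct points of $[-T,T]$ form a determining set.
\item[(b)] If $\mathcal S$ is determining, the points $c_k(0,t)$ with $t\in\mathcal S$ and $1\le k\le r$ span $\fn$ modulo $[\fn,\fn]$.
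\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda$ be a linear functional of unit norm on $\fa_j$. The entire function $t\mapsto\lambda(W_j(t))$ is not identically zero, because otherwise $\lambda$ would annihilate every $\ad_H^kH_j$. These functions form a compact family. By Hurwitz's theorem, the number of their zeros in $[-T,T]$ is bounded. Take $N$ larger than this bound for each of the $r$ relevant values of $j$.

(b) Let $(\lambda_j)$ be a functional on $\bigoplus_j\fa_j$ that annihilates all these points, and fix $t\in\mathcal S$. The polynomial $u\mapsto\sum_j\lambda_j(W_j(t))u^j$ has at most $r$ monomials and vanishes at $u=1,1/2,\dots,1/r$. By Descartes' rule of signs it is zero. Thus $\lambda_j(W_j(t))=0$ for all $t\in\mathcal S$, and $\lambda_j=0$.
\end{proof}

Finally, we introduce the quantity that will govern the error. Let
\begin{equation}
 \Delta_n=\sum_{i=1}^d n^{-2w_i}\hat E_i^2
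\end{equation}
be defined as a sum of closed quadratic forms on the dense subspace $\mathcal D=\bigcap_iD(\hat E_i)$. We set
\begin{equation}
 K_n^2(\psi)=\Bigl\langle\psi\Big|\frac{\Delta_n}{1+\Delta_n}\psi\Bigr\rangle
 =\min_{\varphi\in\mathcal D}\Bigl\{\norm{\psi-\varphi}^2+\sum_in^{-2w_i}\|\hat E_i\varphi\|^2\Bigr\},
 \label{eq:K}
\end{equation}
where the minimum is attained at $\varphi=(1+\Delta_n)^{-1}\psi$. The second expression shows that $K_n$ is nonincreasing in $n$.

\begin{prop}
\label{prop:K}
One has
\begin{equation}
 \omega(1/n)\asymp K_n(\psi)\asymp\sum_{i=1}^d\norm{\min\bigl\{1,n^{-w_i}|\hat E_i|\bigr\}\psi}.
 \label{eq:equiv}
\end{equation}
\end{prop}

\begin{proof}
See \ref{app:B}.
\end{proof}

\section{Convergence rate of the Trotter error for arbitrary states}
\label{sec:3}

The upper bound in terms of $K_n$ follows at once from section~\ref{sec:2}. The lower bound rests on the fact that only a small volume of group elements can leave the state almost unchanged. We write $|\mathcal A|$ for the Lebesgue measure of a set $\mathcal A$.

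\begin{lemma}
\label{lem:small}
For every $R>0$ there are $C_R,\eps_R>0$, independent of $U$ and $\psi$, with the following property. If $0<\eps\le\eps_R$, $\omega(\eps)>0$ and $\theta>0$, the set
\begin{equation}
 \mathcal A_\theta=\{x\in\R^d:\ |x|\le R,\ \Lambda_\eps(x)\le\theta\,\omega(\eps)\}
\end{equation}
satisfies $|\mathcal A_\theta|\le C_R\theta$.
\end{lemma}

\begin{proof}
The continuous function $\Lambda_\eps$ takes on $B$ all the values between $0$ and $\omega(\eps)$. For each integer $0\le j\le1/(3\theta)$ choose $y_j\in B$ with $\Lambda_\eps(y_j)=3j\theta\,\omega(\eps)$. By~\eqref{eq:length}, on $y_j*_\eps\mathcal A_\theta$ the function $\Lambda_\eps$ differs from this value by at most $\theta\,\omega(\eps)$. Hence these translates are pairwise disjoint, and there are at least $1/(3\theta)$ of them.

For small $\eps$ the translates lie in a fixed ball. Each has measure at least $c|\mathcal A_\theta|$, since the inverse maps $x\mapsto(-y_j)*_\eps x$ have uniformly bounded Jacobians on that ball. Comparing volumes proves the claim.
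\end{proof}

\begin{theorem}
\label{thm:main}
Let $T>0$ and $\eta>0$. There are constants $c,C>0$ and $n_0$, independent of $U$ and $\psi$, such that for every $n\ge n_0$
\begin{align}
 \xi_n(t;\psi)&\le C\,K_n(\psi) &&\text{for all }t\in[-T,T],\label{eq:upper}\\
 \max_{1\le k\le r}\xi_{kn}(t;\psi)&\ge c\,K_n(\psi) &&\text{for all }t\in[-T,T]\setminus I_n,\label{eq:lower}
\end{align}
where $I_n$ is a set, depending on $n$ and $\psi$, with $|I_n|<\eta$. In particular,
\begin{equation}
 \sup_{m\ge n}\Xi_m(\psi)\asymp K_n(\psi),\qquad\text{and}\qquad \Xi_n(\psi)\asymp K_n(\psi)\quad\text{if }r=1 .
\end{equation}
\end{theorem}

\begin{proof}
Put $\eps=1/n$. By Proposition~\ref{prop:K} we may replace $K_n$ by $\omega(\eps)$. The curve $c_1(\eps,t)$ is uniformly bounded for $|t|\le T$ and small $\eps$. Hence~\eqref{eq:upper} follows from~\eqref{eq:scale} and~\eqref{eq:rescaled}.

For the lower bound we may assume that $\omega(\eps)>0$. By Lemma~\ref{lem:det}, the curves $c_k(0,\cdot)$ span $\fn$ modulo $[\fn,\fn]$. They start at the origin, so their velocities span it too. Take the indices given by Lemma~\ref{lem:nil}(a), and define
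\begin{equation}
 \Phi_\eps(\bm t)=c_{k_1}(\eps,t_1)*_\eps\dots*_\eps c_{k_p}(\eps,t_p),\qquad \bm t=(t_1,\dots,t_p).
\end{equation}
For small $\eps$ this maps $[-T,T]^p$ into a fixed ball of radius $R$. Choose a compact set $\mathcal C\subseteq[-T,T]^p$ on which $\rmd\Phi_0$ is surjective, and whose complement in the cube has measure less than $\eta^p/2$.

Near each point of $\mathcal C$ we can select $p-d$ of the variables, say $\bm t'$, so that $(\eps,\bm t)\mapsto(\eps,\Phi_\eps(\bm t),\bm t')$ is a diffeomorphism on a neighborhood of that point at $\eps=0$. Shrinking the neighborhood, we may assume that its Jacobian is bounded away from zero. Finitely many such neighborhoods cover $\{0\}\times\mathcal C$. Since $\bm t'$ is bounded, a change of variables gives
\begin{equation}
 \abs{\mathcal C\cap\Phi_\eps^{-1}(\mathcal A)}\le C|\mathcal A|
 \label{eq:pullback}
\end{equation}
for every Borel set $\mathcal A\subseteq\R^d$ and all small $\eps$. The constant depends only on the formula, $T$ and $\eta$.

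Now let
\begin{equation}
 I_n=\Bigl\{t\in[-T,T]:\ \max_{1\le k\le r}\xi_{kn}(t;\psi)\le\theta\,\omega(\eps)\Bigr\}.
\end{equation}
By~\eqref{eq:rescaled}, $\Phi_\eps$ maps the Cartesian power $I_n^p$ into $\mathcal A_{p\theta}$. Lemma~\ref{lem:small} and~\eqref{eq:pullback} then yield
\begin{equation}
 |I_n|^p\le\eta^p/2+C\,C_R\,p\,\theta .
\end{equation}
A small $\theta$, independent of $n$, $U$ and $\psi$, makes $|I_n|<\eta$. This proves~\eqref{eq:lower}. The last statement follows by taking $\eta=T$, since $K_n$ is nonincreasing.
\end{proof}

\begin{remark}
No assumption is made on the decay of $K_n$, which may be slower than any power. Suppose that $K_n(\psi)\neq0$. A time at which $\xi_n(t;\psi)=o(K_n(\psi))$ belongs to all but finitely many of the sets $I_n$. By Fatou's lemma, such times form a null set.
\end{remark}

Theorem~\ref{thm:main}, equation~\eqref{eq:equiv} and Lemma~\ref{lem:spectral} identify the states that converge at any prescribed power rate. The result covers slow, nominal and faster than nominal convergence.

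\begin{cor}
\label{cor:states}
Let $s>0$. One has $\Xi_n(\psi)=O(n^{-s})$ if and only if, for every $i$,
\begin{equation}
 \begin{cases}
 P_{\hat E_i}(R)=O(R^{-2s/w_i}) & \text{when } w_i>s,\\
 \psi\in D(\hat E_i) & \text{when } w_i=s,\\
 \psi\in\ker\hat E_i & \text{when } w_i<s .
 \end{cases}
\end{equation}
Moreover, the supremum of the exponents $s\ge0$ with $K_n(\psi)=O(n^{-s})$ is
\begin{equation}
 \sigma(\psi):=\min_{1\le i\le d}w_i\,\kappa(\hat E_i;\psi).
\end{equation}
\end{cor}

The sets $I_n$ may move with $n$. For power rates this can be avoided, because finitely many fixed times already detect the rate, for every large $n$.

\begin{theorem}
\label{thm:fixed}
Let $\mathcal S$ be a finite determining set, let $s>0$, and put
\begin{equation}
 e_n=\max_{t\in\mathcal S}\ \max_{1\le k\le r}\xi_{kn}(t;\psi).
\end{equation}
Then $e_n=O(n^{-s})$ if and only if $K_n(\psi)=O(n^{-s})$. The same holds with $\Theta$ in place of $O$.
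\end{theorem}

\begin{proof}
We first show that there is an $R_0$ with the following property. For every $R>0$ there are $C_R$ and $n_R$ such that
\begin{equation}
 \omega(R/n)\le C_R\,e_n+\omega(R_0/n),\qquad n\ge n_R .
 \label{eq:recursion}
\end{equation}
Let $\Gamma$ be the subgroup of $\fn$ generated by the points $c_k(0,t)$, with $t\in\mathcal S$ and $k\le r$. By Lemmas~\ref{lem:det}(b) and~\ref{lem:nil}(b), $\fn=\Gamma*_0\mathcal U$ with $\mathcal U$ bounded and open. Choose $R_0$ so that $\delta_{R_0}B$ contains all the points within unit distance of $\mathcal U$.

Given $R$, cover the compact set $\delta_RB$ with finitely many translates $g*_0\mathcal U$, $g\in\Gamma$. Write each of these $g$ as a word in the generators and their inverses, and let $C_R$ be the largest length that occurs. Let $g_\eps$ be the same word formed with $c_k(\eps,t)$ and $*_\eps$. For $\eps=1/n$, equation~\eqref{eq:rescaled} gives $\Lambda_\eps(g_\eps)\le C_Re_n$.

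As $\eps\to0$, $(-g_\eps)*_\eps y$ converges to $(-g)*_0y$ uniformly for $y\in\delta_RB$. Thus, for large $n$, every $y\in\delta_RB$ satisfies $(-g_\eps)*_\eps y\in\delta_{R_0}B$ for one of our words. It follows that $\Lambda_\eps(y)\le C_Re_n+\omega(R_0\eps)$. Maximizing over $y$ proves~\eqref{eq:recursion}.

Take $R=2R_0$ and apply~\eqref{eq:recursion} at $n,2n,4n,\dots$. The inequalities telescope, and $\omega(\eps)\to0$ as $\eps\to0$. We may assume that $R_0\ge1$, so that
\begin{equation}
 \omega(1/n)\le\omega(2R_0/n)\le C\sum_{j\ge0}e_{2^jn}.
\end{equation}
Hence $e_n=O(n^{-s})$ implies $K_n=O(n^{-s})$. On the other hand, $e_n\le CK_n$ by~\eqref{eq:upper}. This proves the $O$ statement, and also that $e_n=\Theta(n^{-s})$ implies $K_n=\Theta(n^{-s})$.

Finally, suppose that $K_n=\Theta(n^{-s})$. Since $\omega$ is monotone, there are $a,b>0$ with $a\eps^s\le\omega(\eps)\le b\eps^s$ for all small $\eps$. Choose $R$ with $aR^s\ge2bR_0^s$. Then~\eqref{eq:recursion} gives $C_Re_n\ge bR_0^sn^{-s}$ for all large $n$.
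\end{proof}

\begin{cor}
\label{cor:order}
For every $\psi$ and every $t$ one has $\sigma(t;\psi)\ge\sigma(\psi)$. The set of times at which the inequality is strict is not determining. In particular, it has fewer than $N$ points in $[-T,T]$, with $N$ independent of $U$ and $\psi$.
\end{cor}

\begin{proof}
The inequality follows from~\eqref{eq:upper}. If the exceptional set were determining, it would contain a finite determining set $\mathcal S$. On $\mathcal S$ we would have $e_n=O(n^{-s})$ for some $s>\sigma(\psi)$. This contradicts Theorem~\ref{thm:fixed} and Corollary~\ref{cor:states}. The bound on the number of points is Lemma~\ref{lem:det}(a).
\end{proof}

\begin{remark}
With $K_n$ replaced by $\omega(1/n)$, the proofs of Theorems~\ref{thm:main} and~\ref{thm:fixed} use only that $\Lambda$ is continuous, vanishes at the identity and satisfies~\eqref{eq:length}. In this form they also apply to the trace distance $\Lambda(g)=\|U(g)\varrho U(g)^\dagger-\varrho\|_1$ for any density matrix $\varrho$.
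\end{remark}

\section{Regular and fractional scaling for rotations}
\label{sec:4}

We now take $G=\mathrm{SO}(3)$ acting on $L^2(\mathbb S^2)$. We identify $\fg$ with $\R^3$ and the cross product, so that $U(\rme^{\bm v})=\rme^{-\rmi\bm v\cdot\bm L}$. The formula $S(\tau)=\rme^{\tau Y}\rme^{\tau X}$, with $X=(1,0,0)$ and $Y=(0,1,0)$, is the one studied in~\cite{FPV}. Set
\begin{equation}
 \urho=\tfrac1{\sqrt2}(1,1,0),\qquad \umu=\tfrac1{\sqrt2}(1,-1,0),\qquad L_\rho=\urho\cdot\bm L,\qquad L_\mu=\umu\cdot\bm L .
\end{equation}
Then $H=\sqrt2\,\urho$ and $H_1=-\uz/2$. The space $F_1$ is the plane spanned by $\uz$ and $\umu$, and $F_2=F_1+[F_1,F_1]=\R^3$. Thus $\uz$ and $\umu$ have weight one, $\urho$ has weight two, and $r=1$. The direction $\urho$ is missing at first order because $H_1$ is a commutator with $H$. The same fact underlies the destructive interference of Trotter errors~\cite{Tran,Layden}.

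Since $F_1'=\{0\}$ and $\rme^{-u\ad_H}\uz=\cos(\sqrt2u)\,\uz-\sin(\sqrt2u)\,\umu$, equation~\eqref{eq:Wj} gives
\begin{equation}
 Z_1(t)=\frac t{\sqrt2}\sin\Bigl(\frac t{\sqrt2}\Bigr)\unu(t),\qquad
 \unu(t)=\sin\Bigl(\frac t{\sqrt2}\Bigr)\umu-\cos\Bigl(\frac t{\sqrt2}\Bigr)\uz,
 \label{eq:Z1}
\end{equation}
in agreement with~\cite{FPV}. Therefore two times are determining exactly when
\begin{equation}
 t_1,\ t_2,\ t_1-t_2\notin\sqrt2\,\pi\Z .
 \label{eq:pair}
\end{equation}

Let $Y_{\ell,m}$ be the joint eigenvectors of $\bm L^2$ and $L_\rho$. We write $\psi=\sum_\ell\psiell$, with $\psiell=\sum_m\psi_{\ell,m}Y_{\ell,m}$. The sub-Laplacian
\begin{equation}
 Q=L_z^2+L_\mu^2=\bm L^2-L_\rho^2
\end{equation}
has eigenvalues $\lambda_{\ell,m}=\ell(\ell+1)-m^2$, which satisfy
\begin{equation}
 |m|\le\ell\le\lambda_{\ell,m}\le\ell(\ell+1).
 \label{eq:lambda}
\end{equation}
We define
\begin{equation}
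 q_n^2(\psi)=\norm{\min\{1,\sqrt Q/n\}\psi}^2=\sum_{\ell,m}\min\Bigl\{1,\frac{\lambda_{\ell,m}}{n^2}\Bigr\}\abs{\psi_{\ell,m}}^2 .
\end{equation}

\begin{theorem}
\label{thm:rot}
Let $\psi\in L^2(\mathbb S^2)$.
\begin{enumerate}
\item[(a)] One has $\Xi_n(\psi)\asymp q_n(\psi)$. For each large $n$, the bound $\xi_n(t;\psi)\ge c_\eta q_n(\psi)$ holds on $[-T,T]$ outside a set of measure less than $\eta$.
\item[(b)] Let $0<s<1$, and let $t_1,t_2$ satisfy~\eqref{eq:pair}. The three conditions
\begin{gather}
 \Xi_n(\psi)=\Theta(n^{-s}),\qquad \max_{i=1,2}\xi_n(t_i;\psi)=\Theta(n^{-s}),\nonumber\\
 \sum_{\lambda_{\ell,m}>R^2}\abs{\psi_{\ell,m}}^2=\Theta(R^{-2s})
\end{gather}
are equivalent. The same holds with $O$ in place of $\Theta$.
\item[(c)] If $\psi$ is not constant, then
\begin{equation}
 \sigma(t;\psi)=\sigma(\psi)=\sup\{s\in[0,1]:\psi\in D(Q^{s/2})\}
\end{equation}
for all $t$ outside $\sqrt2\,\pi\Z$ and at most one translate of this set.
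\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\Delta_n=n^{-2}Q+n^{-4}L_\rho^2$ is diagonal in the basis $Y_{\ell,m}$. If $\lambda_{\ell,m}\le n^2$, then $m^2/n^4\le\lambda_{\ell,m}/n^2$ by~\eqref{eq:lambda}. Otherwise the eigenvalue of $\Delta_n$ exceeds one. Hence $q_n^2/2\le K_n^2\le2q_n^2$.

Part (a) is now Theorem~\ref{thm:main}. Part (b) follows from Theorem~\ref{thm:fixed} and Lemma~\ref{lem:spectral}(a), applied to $A=\sqrt Q$. Part (c) follows from Corollary~\ref{cor:order}, condition~\eqref{eq:pair} and Lemma~\ref{lem:spectral}(c), because $\ker Q$ consists of the constants.
\end{proof}

Part (a) is equation~\eqref{eq:intro}, and part (b) solves the first problem posed in~\cite{FPV}. The next example recovers the rate of the states considered there. It also shows that a single prescribed time would not suffice in (b), and that the exceptional translate in (c) can occur.

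\begin{example}
Let $\|\psiell\|^2=C\ell^{-1-\gamma}$ for $\ell\ge1$, with $0<\gamma<2$, and suppose that
\begin{equation}
 \langle\psiell|Q\psiell\rangle\ge\tfrac12\ell^2\|\psiell\|^2 .
 \label{eq:transverse}
\end{equation}
For $\ell\le n$ one has $\min\{1,\lambda_{\ell,m}/n^2\}\ge\lambda_{\ell,m}/(2n^2)$. Keeping only these terms gives $q_n^2\ge cn^{-\gamma}$, and~\eqref{eq:lambda} gives the matching upper bound. So $q_n=\Theta(n^{-\gamma/2})$.

Condition~\eqref{eq:transverse} holds for states annihilated by $L_+=L_x+\rmi L_y$, since then $L_z\psiell=\ell\psiell$. It also holds for states that are invariant under rotations about an axis orthogonal to $\urho$, since then the left-hand side equals $\frac12\ell(\ell+1)\|\psiell\|^2$. This covers both families of~\cite{FPV}.

Now let this axis be $\unu(t_0)$, and let $t\in t_0+\sqrt2\,\pi\Z$. We have $\rme^{Z(1/n,t)}=\rme^{O(n^{-2})}\rme^{Z_1(t)/n}$, and the last factor fixes $\psi$. Therefore
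\begin{equation}
 \xi_n^2(t;\psi)\le\sum_\ell\min\{4,C\ell^2/n^4\}\|\psiell\|^2=O(n^{-2\gamma}).
\end{equation}
At these times the order of convergence is at least twice the generic one. The same estimate applies for $t\in\sqrt2\,\pi\Z$, where $Z_1(t)=0$.
\end{example}

\subsection{The maximal domain of the \texorpdfstring{$n^{-1}$}{1/n} law}

In~\cite{FPV} the leading term of the error was computed on $D(\abs{\bm L})$. It persists on a strictly larger space, and not beyond it.

\begin{theorem}
\label{thm:regular}
If $\psi\in D(\sqrt Q)=D(L_z)\cap D(L_\mu)$, then for every $t$
\begin{equation}
 \lim_{n\to\infty}n\,\xi_n(t;\psi)=\frac1{\sqrt2}\abs{t\sin\Bigl(\frac t{\sqrt2}\Bigr)}\norm{(\unu(t)\cdot\bm L)\psi}.
\end{equation}
If $\psi\notin D(\sqrt Q)$, then $n\,\Xi_n(\psi)\to\infty$.
\end{theorem}

\begin{proof}
The identity of the domains follows by summing $\|\sqrt Q\psiell\|^2=\|L_z\psiell\|^2+\|L_\mu\psiell\|^2$ over $\ell$. The last claim follows from Theorem~\ref{thm:rot}(a) and Lemma~\ref{lem:spectral}(b).

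Fix $t$ and take $T\ge|t|$. Since $nq_n(\psi)\le\|\sqrt Q\psi\|$, for large $n$ the operators $n\,[U(\rme^{Z(1/n,t)})-\mathbb I]$ are uniformly bounded from $D(\sqrt Q)$, with its graph norm, to $L^2(\mathbb S^2)$. The operator $-\rmi Z_1(t)\cdot\bm L$ is bounded between the same spaces, because $Z_1(t)$ is orthogonal to $\urho$. The former converge to the latter on finite sums of spherical harmonics, which are dense in $D(\sqrt Q)$. Hence they converge on all of $D(\sqrt Q)$, and~\eqref{eq:Z1} gives the limit.
\end{proof}

For instance, let $\psi=\sum_{\ell\ge1}\ell^{-(1+\gamma)/2}Y_{\ell,\ell}$ with $1<\gamma\le2$. Since $\lambda_{\ell,\ell}=\ell$, this vector is in $D(\sqrt Q)$ and its error is $O(n^{-1})$. Yet it lies in none of the domains of $L_x$, $L_y$ and $L_\rho$, because each of these operators has expectation at least $\ell/\sqrt2$ on $Y_{\ell,\ell}$.

\subsection{Eigenstates of \texorpdfstring{$L_\rho$}{L rho} and coherent states}

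By~\eqref{eq:lambda} and Theorem~\ref{thm:rot}(a), every state satisfies
\begin{equation}
 c\sum_\ell\min\Bigl\{1,\frac\ell{n^2}\Bigr\}\|\psiell\|^2\le\Xi_n^2(\psi)\le C\sum_\ell\min\Bigl\{1,\frac{\ell^2}{n^2}\Bigr\}\|\psiell\|^2
 \label{eq:sandwich}
\end{equation}
for $n\ge n_0$. We show that both bounds are attained, at fixed time, for every choice of the norms $\|\psiell\|$.

\begin{prop}
\label{prop:extreme}
Let $(a_\ell)_{\ell\ge1}$ be square summable, and let $t\notin\sqrt2\,\pi\Z$. For $\psi_0=\sum_\ell a_\ell Y_{\ell,0}$ and $\psi_+=\sum_\ell a_\ell Y_{\ell,\ell}$ one has
\begin{align}
 \xi_n^2(t;\psi_0)&=\Theta\Bigl(\sum_\ell\min\{1,\ell^2/n^2\}|a_\ell|^2\Bigr),\\
 \xi_n^2(t;\psi_+)&=\Theta\Bigl(\sum_\ell\min\{1,\ell/n^2\}|a_\ell|^2\Bigr).
\end{align}
\end{prop}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:rot}(a). For the lower bounds we use diagonal elements of the Wigner matrices, as in~\cite{FPV}. Let $\beta_n$ be the angle between $\urho$ and its image under the rotation $\rme^{Z(1/n,t)}$. Since $Z_1(t)$ is nonzero and orthogonal to $\urho$, we have $\beta_n=\Theta(n^{-1})$. With $m=0$ or $m=\ell$,
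\begin{equation}
 \xi_n^2=2\sum_\ell|a_\ell|^2\bigl(1-\operatorname{Re}D^{(\ell)}_{m,m}\bigr).
\end{equation}
The explicit form of the Wigner matrices~\cite{Varshalovich} and Martin's inequality for the Legendre polynomials~\cite{Martin} give
\begin{align}
 |D^{(\ell)}_{0,0}|&=|P_\ell(\cos\beta_n)|\le\bigl[1+\ell(\ell+1)\sin^2\beta_n\bigr]^{-1/4},\\
 |D^{(\ell)}_{\ell,\ell}|&=\cos^{2\ell}(\beta_n/2)\le\rme^{-\ell\sin^2(\beta_n/2)}.
\end{align}
It remains to note that $1-(1+x)^{-1/4}$ and $1-\rme^{-x}$ are bounded below by a positive multiple of $\min\{1,x\}$ for $x\ge0$.
\end{proof}

Thus the left-hand side of~\eqref{eq:sandwich} is the best lower bound that can be expressed through the distribution of $\abs{\bm L}$. This solves the second problem posed in~\cite{FPV}. In terms of exponents the answer reads as follows.

\begin{cor}
Let $\psi$ be nonconstant, with Sobolev index $s_*=\sup\{s\ge0:\psi\in D(\abs{\bm L}^s)\}$. Then
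\begin{equation}
 \min\{1,s_*\}\le\sigma(\psi)\le\min\{1,2s_*\}.
\end{equation}
For each $s_*\in(0,1)$, every value in this range is attained.
\end{cor}

\begin{proof}
By~\eqref{eq:lambda}, $D(\abs{\bm L}^s)\subseteq D(Q^{s/2})\subseteq D(\abs{\bm L}^{s/2})$, so the bounds follow from Theorem~\ref{thm:rot}(c). If $s\le\sigma\le\min\{1,2s\}$, the vector
\begin{equation}
 \psi=\sum_{\ell\ge1}\bigl(\ell^{-1/2-s}Y_{\ell,\ell}+\ell^{-1/2-\sigma}Y_{\ell,0}\bigr)
\end{equation}
has $s_*=s$ and $\sigma(\psi)=\min\{1,2s,\sigma\}=\sigma$.
\end{proof}

Finally, we determine which sequences can be convergence rates.

\begin{theorem}
\label{thm:rates}
Let $f(n)>0$ be nonincreasing with limit zero, and let $nf(n)$ be nondecreasing. There is a state $\psi$ such that $\xi_n(t;\psi)=\Theta(f(n))$ for every $t\notin\sqrt2\,\pi\Z$. Conversely, every nonconstant state has $\Xi_n(\psi)=\Theta(f(n))$ for some $f$ of this kind.
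\end{theorem}

\begin{proof}
For the converse take $f(n)=q_n(\psi)$. For the direct statement we use the usual representation of quasi-concave functions~\cite[Sec.~5.4]{BL}. The function
\begin{equation}
 \phi(x)=\inf_{m\ge1}f^2(m)(1+m^2x),\qquad x>0,
\end{equation}
is concave and nondecreasing, and it tends to zero with $x$. The two monotonicity assumptions give $f^2(n)\le\phi(n^{-2})\le2f^2(n)$.

Let $b_\ell$ be the slope of the chord of $\phi$ over $[(\ell+1)^{-2},\ell^{-2}]$, and let $b_0=0$. By concavity and monotonicity, $b_\ell\ge b_{\ell-1}$. Put $|a_\ell|^2=(b_\ell-b_{\ell-1})/\ell^2$. Exchanging the order of summation,
\begin{equation}
 \sum_{\ell\ge1}\min\Bigl\{1,\frac{\ell^2}{n^2}\Bigr\}|a_\ell|^2=\sum_{m\ge n}b_m\Bigl(\frac1{m^2}-\frac1{(m+1)^2}\Bigr)=\phi(n^{-2}).
\end{equation}
The case $n=1$ shows that $(a_\ell)$ is square summable. By Proposition~\ref{prop:extreme}, the normalization of $\psi_0$ has the required rate.
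\end{proof}

Any positive sequence $\epsilon_n\to0$ is dominated by the admissible rate $f(n)=\sup_m\epsilon_m\min\{1,m/n\}$. Hence the convergence can be slower than any prescribed sequence, and not only slower than any prescribed power.

\section{Further examples}
\label{sec:5}

\begin{example}[Strang formula for rotations]
Let $S(\tau)=\rme^{\tau X/2}\rme^{\tau Y}\rme^{\tau X/2}$, with $X$ and $Y$ as in section~\ref{sec:4}. Then $H_1=0$ and
\begin{equation}
 H_2=\tfrac1{12}[Y,[Y,X]]-\tfrac1{24}[X,[X,Y]]=\tfrac1{24}(-2,1,0).
\end{equation}
This vector has nonzero components along both $\urho$ and $\umu$, so $F_2=\R^3$. All the weights equal two, $r=1$ and $\Delta_n=\bm L^2/n^4$. By Theorem~\ref{thm:main},
\begin{equation}
 \Xi_n^2(\psi)\asymp\sum_\ell\min\{1,\ell^2/n^4\}\|\psiell\|^2 .
\end{equation}
On $\psi_+$ with $|a_\ell|^2=\ell^{-1-\gamma}$ and $0<\gamma<1$, this gives $\Xi_n=\Theta(n^{-\gamma})$. By Proposition~\ref{prop:extreme}, the first-order formula has the same rate on these states.
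\end{example}

\begin{example}[Harmonic oscillator]
The operators $\hat X=p^2/2$ and $\hat Y=x^2/2$ are generators of the metaplectic representation on $L^2(\R)$. Consider the first-order formula, with $\hat H=a^\dagger a+1/2$. By Proposition~\ref{prop:weights}, the generators of weight one are
\begin{equation}
 \hat E_1=\tfrac12(a^2+a^{\dagger2}),\qquad \hat E_2=\tfrac\rmi2(a^{\dagger2}-a^2).
\end{equation}
Their commutator is proportional to $\hat H$, which has weight two, and $r=1$. On the form domain $D(\hat H)$ one has $\hat E_1^2+\hat E_2^2=\hat H^2+3/4$. Since $\hat H\ge1/2$, Theorem~\ref{thm:main} gives
\begin{equation}
 \Xi_n(\psi)\asymp\norm{\min\{1,\hat H/n\}\psi}.
\end{equation}
An upper bound of order $t^2\|\hat H\psi\|/n$ was proved in~\cite{Becker}. We see that the condition $\psi\in D(\hat H)$ is also necessary for $\Xi_n(\psi)=O(n^{-1})$. For $0<s<1$, one has $\Xi_n(\psi)=\Theta(n^{-s})$ exactly when the probability of an energy above $R$ is $\Theta(R^{-2s})$.
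\end{example}

\section{Conclusions}

We have determined, up to constant factors, the Trotter error on every state for product formulas in unitary representations of finite-dimensional Lie groups. The error is governed by the weighted operator $\Delta_n$, and its order of convergence is $\min_iw_i\kappa(\hat E_i;\psi)$ at all times outside a locally finite set.

For $L_x$ and $L_y$, the governing operator is $\bm L^2-L_\rho^2$. Its spectral tails characterize the fractional rates, and the domain of its square root is the maximal domain of the $n^{-1}$ law. Sobolev regularity fixes the order of convergence only within a factor of two.

Some questions remain open. The constants in Theorem~\ref{thm:main} come from compactness arguments, and we have not tracked their dependence on $T$. When $r>1$, our lower bound involves the step numbers $n,2n,\dots,rn$ together. Finally, the proofs use the finite dimension of the Lie algebra, so they do not apply to singular potentials such as the Coulomb one.

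\appendix

\section{}
\label{app:A}

We include the proof of Lemma~\ref{lem:nil} for completeness. Both parts use the fact that a set which spans a nilpotent Lie algebra modulo its derived algebra generates it.

\begin{proof}[Proof of Lemma~\ref{lem:nil}]
(a) Call \emph{word} a finite product of the curves $c_k$, each with its own parameter. For a word $\Psi$ and a parameter value $b$, let $\mathcal V(\Psi,b)\subseteq\fn$ be the range of $\rmd\Psi(b)$, carried to the identity by right translation. For the concatenation of two words,
\begin{equation}
 \mathcal V(\Phi\Psi,(a,b))=\mathcal V(\Phi,a)+\Ad_{\Phi(a)}\mathcal V(\Psi,b).
 \label{eq:concat}
\end{equation}
Choose $(\Phi,a)$ so that $\mathcal V=\mathcal V(\Phi,a)$ has maximal dimension. By~\eqref{eq:concat}, $\Ad_{\Phi(a)}\mathcal V(\Psi,b)\subseteq\mathcal V$ for all $(\Psi,b)$. The choice $(\Psi,b)=(\Phi,a)$ shows that $\Ad_{\Phi(a)}\mathcal V=\mathcal V$. Hence $\mathcal V$ contains every $\mathcal V(\Psi,b)$.

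In particular, $\mathcal V$ contains the right logarithmic derivatives $u_k(t)$ of the curves $c_k$. Applying~\eqref{eq:concat} to the word $c_k\Phi$ also gives $\Ad_{c_k(t)}\mathcal V=\mathcal V$. Differentiating in $t$, we get $[u_k(t),\mathcal V]\subseteq\mathcal V$. Thus $\mathcal V$ contains the subalgebra generated by the $u_k(t)$. Since $u_k(t)$ equals $\dot c_k(t)$ modulo $[\fn,\fn]$, it follows that $\mathcal V=\fn$. Some maximal minor of $\rmd\Phi$ is then a nonzero analytic function, and its zeros form a null set.

(b) We argue by induction on the nilpotency class $h$. If $h=1$, then $\Gamma$ contains a basis of $\fn$, hence a lattice, and the claim is clear.

Otherwise, let $\mathfrak z$ be the last nonzero term of the lower central series. It is central, and it is spanned by the brackets of $h$ elements of $\Gamma$. Each such bracket equals the corresponding iterated group commutator, because longer brackets vanish. Hence $\Gamma\cap\mathfrak z$ contains a lattice of $\mathfrak z$, and $\mathfrak z=(\Gamma\cap\mathfrak z)+\mathcal U'$ with $\mathcal U'$ bounded. The induction hypothesis for $\fn/\mathfrak z$ gives $\fn=\Gamma*\mathcal U''*\mathfrak z$ with $\mathcal U''$ bounded. Since $\mathfrak z$ is central, any bounded open set $\mathcal U$ containing $\mathcal U''+\mathcal U'$ has the required property.
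\end{proof}

\section{}
\label{app:B}

Here we compare the modulus of continuity with the $K$-functional. The method is the standard one~\cite{BB,Pesenson}. The uniformity in $n$ comes from the analyticity of $*_\eps$ at $\eps=0$.

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Put $\eps=1/n$, $A_i=\eps^{w_i}\hat E_i$ and $U_\eps(x)=U(\rme^{\delta_\eps x})$, so that $U_\eps(uE_i)=\rme^{-\rmi uA_i}$. Let $M_n$ be the last member of~\eqref{eq:equiv}. We prove in turn that $M_n\le CK_n$, $\omega(\eps)\le CM_n$ and $K_n\le C\omega(\eps)$.

For $\varphi\in\mathcal D$ one has $\norm{\min\{1,|A_i|\}\psi}\le\norm{\psi-\varphi}+\norm{A_i\varphi}$. Summing over $i$ and using~\eqref{eq:K} gives the first inequality.

For the second, consider the map $x\mapsto(x_1E_1)*_\eps\dots*_\eps(x_dE_d)$. It is smooth in $(\eps,x)$ and fixes the origin, where its differential is the identity. By the inverse function theorem with parameters, the image of $[-1,1]^d$ contains a ball around the origin whose radius does not depend on small $\eps$. For $y$ in this ball, \eqref{eq:rescaled} gives
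\begin{equation}
 \Lambda_\eps(y)\le\sum_i\sup_{|u|\le1}\norm{(\rme^{-\rmi uA_i}-\mathbb I)\psi}\le2M_n .
\end{equation}
By~\eqref{eq:scale}, it follows that $\omega(\eps)\le CM_n$.

For the third, fix a smooth function $\chi\ge0$ with integral one and compact support in the interior of $B$, and set
\begin{equation}
 \varphi=\int\chi(x)\,U_\eps(x)\psi\,\rmd x .
\end{equation}
Then $\norm{\varphi-\psi}\le\omega(\eps)$. A change of variables gives $\rme^{-\rmi uA_i}\varphi=\int\chi_u(x)U_\eps(x)\psi\,\rmd x$, where
\begin{equation}
 \chi_u(x)=\chi\bigl((-uE_i)*_\eps x\bigr)\abs{\det\partial_x\bigl((-uE_i)*_\eps x\bigr)}.
\end{equation}
For small $|u|$ and $\eps$, the density $\chi_u$ is supported in $B$ and is smooth in $(u,x)$, with derivatives bounded uniformly in $\eps$. Therefore $u\mapsto\rme^{-\rmi uA_i}\varphi$ is differentiable, and $\varphi\in D(\hat E_i)$. Since $\chi_u$ has integral one, its derivative in $u$ has integral zero. Hence
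\begin{equation}
 -\rmi A_i\varphi=\int\partial_u\chi_u(x)\big|_{u=0}\,\bigl(U_\eps(x)\psi-\psi\bigr)\,\rmd x ,
\end{equation}
so that $\norm{A_i\varphi}\le C\omega(\eps)$. Inserting $\varphi$ in~\eqref{eq:K} completes the proof.
\end{proof}

\end{document}
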